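\documentclass[leqno]{article}
\usepackage{amsmath, amssymb}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fu}{\mathfrak u}
\newcommand{\rd}{\mathrm d}
\newcommand{\rE}{\mathrm E}
\newcommand{\rH}{\mathrm H}
\newcommand{\rT}{\mathrm T}
\newcommand{\sH}{\mathsf H}
\newcommand{\sS}{\mathsf S}
\newcommand{\hD}{\hat\Delta}
\newcommand{\hN}{\hat\nabla}
\newcommand{\hL}{\hat L}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\para}[1]{\bigskip\setcounter{equation}{0}\noindent(#1)}
\newcommand{\sect}[2]{\bigskip\begin{center}$#1^\circ$ {\bf #2}\end{center}}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1:}\ \itshape}{\par\medskip}

\begin{document}
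\title{\bf Loewy series of parabolically induced $G_1T$-Verma modules:\\ the exact range of the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abe and Kaneda deduced from Lusztig's conjecture the rigidity and the Loewy series of the $G_1T$-modules parabolically induced from simple modules of $p$-regular highest weight. For $p$ above the Coxeter number we show that this hypothesis is both sufficient and necessary. It suffices for all highest weights, with no further condition on $p$. Conversely, it follows from the rigidity, from the Loewy length formula for any one proper parabolic subgroup, and from the Loewy length of a single $p$-regular Verma module.
\end{abstract}

Let $G$ be a simply connected almost simple group over an algebraically closed field $\Bbbk$, whose characteristic $p$ exceeds the Coxeter number $h$. Let $P$ be a parabolic subgroup containing a maximal torus $T$, and let a subscript $1$ denote the Frobenius kernel. We are concerned with the $G_1T$-modules induced from simple $P_1T$-modules. For $p$-regular highest weights, and under Lusztig's conjecture, their rigidity and Loewy series were obtained by Andersen and Kaneda \cite{AK} when $P$ is a Borel subgroup, and by Abe and Kaneda \cite{AbK15} in general. The sequel \cite{AbK17} treats singular weights by means of Riche's Koszulity theorem \cite{R}. Besides the conjecture it requires two conditions on differential operators on partial flag varieties, which hold for large $p$. One singular block of $SL_n$ was worked out by Hardesty \cite{H} under mild assumptions on $p$. Lusztig's conjecture is true for large $p$ \cite{AJS}, \cite{F}, but Williamson \cite{W} found that it fails for some primes exponentially large in $h$. Since neither rigidity nor Loewy length refers to Kazhdan--Lusztig polynomials, one might hope that they survive at such primes. We prove that they do not, and that the conjecture is the only hypothesis needed.

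For a precise statement fix a Borel subgroup $B$ with $T\subset B\subseteq P$. Write $\Lambda$ for the weight lattice, $R$ for the roots, $R^+$ for the positive system opposite to the roots of $B$, and $N=|R^+|$. Let $I$ be the set of simple roots defining $P$ and $R_I$ its root system. The Weyl group $W$ and its subgroup $W_I$ have longest elements $w_0$ and $w_I$. The groups $W_p=W\ltimes p\bbZ R$ and $W_{I,p}=W_I\ltimes p\bbZ R_I$ act by $g\bullet\lambda=g(\lambda+\rho)-\rho$. Put
\[
R_\lambda=\{\alpha\in R\mid \langle\lambda+\rho,\alpha^\vee\rangle\in p\bbZ\},
\]
so that $\lambda$ is $p$-regular when $R_\lambda=\emptyset$. We write $\hL(\lambda)$ and $\hL^P(\lambda)$ for the simple $G_1T$- and $P_1T$-modules of highest weight $\lambda$, and $\hN_P$ and $\hN$ for induction to $G_1T$ from $P_1T$ and from $B_1T$. The radical layers of a module $M$ are $\rad_iM=\rad^iM/\rad^{i+1}M$, its socle layers are $\soc_iM=\soc^iM/\soc^{i-1}M$, and $\ell\ell(M)$ is its Loewy length. It is rigid if the two series agree. Lusztig's conjecture \cite{L80}, \cite{Kato} is the assertion
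\[
\tag{L}
\ch\hL(\lambda)=\sum_{\nu\in W_p\bullet\lambda}(-1)^{\rd(\nu,\lambda)}\hat P_{\nu,\lambda}(1)\ch\hN(\nu)\qquad\text{for all $p$-regular $\lambda$}.
\]
Here $\rd(\nu,\lambda)$ counts the reflection hyperplanes between $\nu$ and $\lambda$, with sign $+$ when $\lambda$ is on the positive side and $-$ otherwise. Kato's polynomial $\hat P_{\nu,\lambda}$ depends only on the two alcoves, and not on $p$.

\begin{stmt}{Theorem}
For $p>h$ the following are equivalent.

(i) Lusztig's conjecture (L) holds.

(ii) For all $P$ and all $\lambda\in\Lambda$, the module $\hN_P(\hL^P(\lambda))$ is rigid of Loewy length $1+|R^+\setminus(R_I\cup R_\lambda)|$.

(iii) For one $P\ne G$, the module $\hN_P(\hL^P(\lambda))$ has Loewy length $1+\dim G/P$ for all $p$-regular $\lambda$.

(iv) For one $p$-regular $\lambda$, the module $\hN(\lambda)$ has Loewy length $1+N$.

(v) The module $\hN_P(\hL^P(\lambda))$ is rigid whenever $\lambda$ is $p$-regular and $|I|\le1$.

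\noindent When they hold, the Loewy layers for all $P$ and $\lambda$ are given by (6.3.2) below.
\end{stmt}

In \S1 we measure the distance between two composition factors of multiplicity one. In \S2 we show that a wall crossing can be inserted at any point of a chain of intertwining homomorphisms, which is the source of the converse statements. In \S3 we recover the criterion of Cline, Parshall and Scott for (L) in terms of adjacent alcoves, together with a freeness property of cohomology. In \S4 we derive (i) from (iii) and from (iv). We also show there that the Loewy length of $\hN(\lambda)$ can exceed $1+N$ by a constant times $N/(\log N)^3$. In \S5 we derive (iv) from (v), and in \S6 we derive (ii) from (i). The remaining implications are special cases of (ii).

All modules are finite dimensional. Unless stated otherwise they are $G_1T$-modules, and $\Hom$ and $\Ext$ refer to $G_1T$. We write $M^\tau$ for the Chevalley dual of $M$; simple modules are self-dual.

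\sect{1}{Depth of composition factors}

\noindent(1.1)
Let $L$ be a simple module with $[M:L]=1$. There is a smallest submodule $M(L)$ of $M$ in which $L$ occurs, namely the image of the projective cover of $L$. Its head is $L$. If also $[M:L']=1$, let $\delta_M(L,L')$ be the integer $i$ such that $L'$ occurs in $\rad_iM(L)$, and $-\infty$ if there is none. If $M$ has head $L$ and socle $L'$, then $\delta_M(L,L')=\ell\ell(M)-1$.

\begin{stmt}{Lemma}
Let $L,L',L''$ have multiplicity one in $M$.

(i) $\delta_M(L,L')$ does not change when $M$ is replaced by a subquotient in which $L$ and $L'$ occur. It equals $\delta_{M^\tau}(L',L)$.

(ii) $\delta_M(L,L'')\ge\delta_M(L,L')+\delta_M(L',L'')$. Equality holds if $M$ is rigid with head $L$ and socle $L''$.

(iii) Let $F$ be an exact functor taking simple modules to simple modules or to $0$. If $FL$ and $FL'$ are nonzero and of multiplicity one in $FM$, then $\delta_M(L,L')\ge\delta_{FM}(FL,FL')$.
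\end{stmt}

\pf (i) The case of a submodule is clear. In a quotient, $M(L)$ and its radical series are replaced by their images. For the second assertion pass to the subquotient with head $L$ and socle $L'$, which exists exactly when $\delta_M(L,L')$ is finite, and dualize.

(ii) If $i=\delta_M(L,L')$ is finite, then $M(L')\subseteq\rad^iM(L)$, whence the inequality. Under the extra hypothesis $L'$ occurs in $\rad_iM$ and in $\soc_{j+1}M$, where $j=\ell\ell(M(L'))-1=\delta_M(L',L'')$. Rigidity gives $i+j=\ell\ell(M)-1$.

(iii) We have $(FM)(FL)\subseteq F(M(L))$, and hence $\rad^i((FM)(FL))\subseteq F(\rad^iM(L))$ for all $i$.

\para{1.2}
We recall the twisted Verma modules; see \cite[II.9]{J} and \cite[\S\S1, 2]{AK}. Let $B^+$ be the Borel subgroup opposite to $B$. For $x\in W$ and $\lambda\in\Lambda$ let $\hD_x(\lambda)$ be the module coinduced from the character
\[
\lambda\langle x\rangle=\lambda+(p-1)(x\rho-\rho)
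\]
of $(xB^+x^{-1})_1T$. Let $v_x$ be its generator and $\hL_x(\lambda)$ its simple head. The character of $\hD_x(\lambda)$ is independent of $x$, and $\hD_x(\lambda)^\tau\simeq\hD_{xw_0}(\lambda)$. Thus $\hD_x(\lambda)$ has socle $\hL_{xw_0}(\lambda)$. For $x=e$ we drop the index; then $\hD(\lambda)^\tau\simeq\hN(\lambda)$.

Let $g\in W\ltimes p\Lambda$ have linear part $w$. Twisting by $w$ and tensoring with a suitable element of $p\Lambda$ gives an autoequivalence, the \emph{twist by $g$}, such that
\begin{equation}
\hD_x(\lambda)\mapsto\hD_{wx}(g\bullet\lambda),\qquad \hL_x(\lambda)\mapsto\hL_{wx}(g\bullet\lambda).
\end{equation}

The weight $\lambda\langle y\rangle$ has multiplicity one in $\hD_x(\lambda)$, and it is the highest weight with respect to $yR^+$. Hence $[\hD_x(\lambda):\hL_y(\lambda)]=1$, and up to a scalar there is exactly one nonzero homomorphism $\phi_{xy}:\hD_y(\lambda)\to\hD_x(\lambda)$. Put $R(x,y)=xR^+\setminus yR^+$, and let $E_\beta$ denote root vectors. By weights and the PBW theorem we may take
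\[
\phi_{xy}(v_y)=\prod_{\beta\in R(x,y)}E_{-\beta}^{p-1}\,v_x ,
\]
in any order of the factors. Say that $y$ is \emph{between} $x$ and $z$ if $R(x,y)\subseteq R(x,z)$. Then $R(x,z)$ is the disjoint union of $R(x,y)$ and $R(y,z)$, so that $\phi_{xy}\phi_{yz}\ne0$. In particular
\begin{equation}
\hL_z(\lambda)\text{ occurs in }\im\phi_{xy}\quad\text{if $y$ is between $x$ and $z$.}
\end{equation}

\para{1.3}
Define
\[
\delta_\lambda(x,y)=\delta_{\hD_x(\lambda)}(\hL_x(\lambda),\hL_y(\lambda))\in\bbN .
\]
By (1.2.1) we have $\delta_{g\bullet\lambda}(wx,wy)=\delta_\lambda(x,y)$. Part (iii) below is the lower bound of \cite[\S2]{AK} in this language.

\begin{stmt}{Lemma}
(i) If $y$ is between $x$ and $z$, then $\delta_\lambda(x,z)\ge\delta_\lambda(x,y)+\delta_\lambda(y,z)$.

(ii) $\delta_\lambda(x,y)=\delta_\lambda(y,x)$.

(iii) $\delta_\lambda(x,y)\ge|R(x,y)\setminus R_\lambda|$.
\end{stmt}

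\pf Let $y$ be between $x$ and $z$. The module $\im\phi_{xy}$ is a common subquotient of $\hD_x(\lambda)$ and $\hD_y(\lambda)$. So (1.2.2) and (1.1.i) give
\[
\delta_{\hD_x(\lambda)}(\hL_y(\lambda),\hL_z(\lambda))=\delta_\lambda(y,z),
\]
and (i) follows from (1.1.ii). Every $y$ is between $xw_0$ and $x$, so the same equality and duality give (ii).

For (iii) we may assume, by (i) and twisting, that $x=e$ and $y=s_\alpha$ with $\alpha$ simple. By the representation theory of $SL_2$, the weight $\lambda\langle s_\alpha\rangle=\lambda-(p-1)\alpha$ occurs in $\hL(\lambda)$ only if $\alpha\in R_\lambda$. Thus $\hL_{s_\alpha}(\lambda)\not\simeq\hL(\lambda)$ when $\alpha\notin R_\lambda$.

\para{1.4}
Both $\hD(\lambda)$ and $\hD_{w_I}(\lambda)$ are coinduced from modules for the Levi subgroup, through the parabolic subgroup opposite to $P$. For the Levi subgroup the intertwining homomorphism has image $\hL^P(\lambda)$. As coinduction is exact, we obtain, as in \cite[1.7, 4.9]{AbK15},
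\begin{equation}
\hN_P(\hL^P(\lambda))^\tau\simeq\im\bigl(\phi_{w_Ie}:\hD(\lambda)\to\hD_{w_I}(\lambda)\bigr).
\end{equation}
This module has head $\hL(\lambda)$ and socle $\hL_{w_Iw_0}(\lambda)$. Therefore
\begin{equation}
\ell\ell(\hN_P(\hL^P(\lambda)))=1+\delta_\lambda(e,w_Iw_0),\qquad R(e,w_Iw_0)=R^+\setminus R_I .
\end{equation}

\sect{2}{Translation functors}

\setcounter{equation}{0}\noindent(2.1)
Let $\lambda$ be $p$-regular and let $\mu$ lie in the closure of its alcove. We use the following facts from \cite[II.9.22]{J} about $\rT=\rT_\lambda^\mu$ and $\rT'=\rT_\mu^\lambda$. They are exact, biadjoint, and commute with $\tau$. For $g\in W_p$ one has $\rT\hD(g\bullet\lambda)\simeq\hD(g\bullet\mu)$. The module $\rT\hL(g\bullet\lambda)$ is $\hL(g\bullet\mu)$ if $g\bullet\mu$ is in the upper closure of the alcove of $g\bullet\lambda$, and is $0$ otherwise. Each simple module in the block of $\mu$ arises in this way from exactly one simple module. Finally, $\rT'\hD(\mu)$ has a filtration whose factors are the $\hD(g\bullet\lambda)$, once for each $g\in W_p$ fixing $\mu$.

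Twists by elements of $W_p$ preserve blocks and commute with $\rT$. Hence $\rT\hD_x(g\bullet\lambda)\simeq\hD_x(g\bullet\mu)$ for all $x$. If $\mu$ is $p$-regular, $\rT$ is an equivalence. So $\delta_\lambda(x,y)$, like the other invariants below, depends on a $p$-regular $\lambda$ only through its alcove.

We also use strong linkage \cite[II.9.15]{J} in the following form. If $\hL(\nu)$ occurs in $\rad\hD(\lambda)$, or if $\Ext^i(\hD(\nu),\hL(\lambda))\ne0$ for some $i>0$, then $\rd(\nu,\lambda)>0$.

\para{2.2}
Call two $p$-regular weights $\lambda,\lambda'$ \emph{adjacent} if they are mirror images in a common wall of their alcoves. Let $\gamma$ be the root, of either sign, with $\lambda-\lambda'\in\bbN\gamma$. Choose a weight $\mu$ on the wall with $R_\mu=\{\pm\gamma\}$, which is possible since $p>h$, and put $\rT=\rT_\lambda^\mu$. Twisting (2.1) gives
\begin{equation}
(\rT\hL_x(\lambda),\ \rT\hL_x(\lambda'))\simeq
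\begin{cases}(0,\ \hL_x(\mu))&\text{if }\gamma\in xR^+,\\ (\hL_x(\mu),\ 0)&\text{if }\gamma\notin xR^+.\end{cases}
\end{equation}
If $\gamma\in xR^+$, it follows that $\hL_x(\lambda')$ has multiplicity one in every $\hD_y(\lambda)$. In that case we set
\[
a_x(\lambda,\lambda')=\delta_{\hD_x(\lambda)}(\hL_x(\lambda),\hL_x(\lambda'))\ge1 .
\]
Then $a_{wx}(g\bullet\lambda,g\bullet\lambda')=a_x(\lambda,\lambda')$ for $g\in W_p$ with linear part $w$. The following lemma is well known.

\begin{stmt}{Lemma}
If $\gamma\in xR^+$, there is a homomorphism $\psi:\hD_x(\lambda')\to\rad\hD_x(\lambda)$ such that $\rT\psi$ is invertible.
\end{stmt}

\pf We may assume $x=e$. There is an exact sequence
\[
0\to\hD(\lambda)\to\rT'\hD(\mu)\to\hD(\lambda')\to0 .
\]
The counit $\rT'\hD(\mu)\to\hD(\lambda)$ becomes surjective under $\rT$. Its image lies in the radical, because $\rT\hL(\lambda)=0$. It therefore kills the submodule $\hD(\lambda)$ and induces $\psi$. As $\rT\psi$ is a surjection between two copies of $\hD(\mu)$, it is invertible.

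\para{2.3}
Keep the notation of (2.2).

\begin{stmt}{Proposition}
If $\gamma\in R(x,y)$, then
\[
\delta_\lambda(x,y)\ge|R(x,y)|+a_x(\lambda,\lambda')-1 .
\]
\end{stmt}

\pf Let $M=\hD_x(\lambda)$. By (2.2.1), $\rT\hL_x(\lambda')\simeq\hL_x(\mu)$ and $\rT\hL_y(\lambda)\simeq\hL_y(\mu)$. Using (1.1.ii), (1.1.iii) and (1.3.iii) in turn, we find
\begin{align*}
\delta_\lambda(x,y)&\ge a_x(\lambda,\lambda')+\delta_M(\hL_x(\lambda'),\hL_y(\lambda))\\
&\ge a_x(\lambda,\lambda')+\delta_\mu(x,y)\ \ge\ a_x(\lambda,\lambda')+|R(x,y)|-1 .
\end{align*}

\sect{3}{Parity}

In this section we show that (L) is equivalent to
\[
\tag{A} a_e(\nu,\nu')=1\quad\text{for all adjacent weights }\nu>\nu' .
\]
This is the $G_1T$-form of a criterion of Cline, Parshall and Scott \cite{CPS93}; see also \cite{A}, \cite{K}, \cite{CPS92}. The parity arguments come from those papers. We give a full proof because \S6 needs, in addition, the freeness built into the definition of purity below.

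\para{3.1}
Let $\fu$ be the Lie algebra of the unipotent radical of $B^+$. Since $p>h$, the algebras $\sH=\rH^\bullet(G_1,\Bbbk)$ and $\sS=\rH^\bullet(B_1^+,\Bbbk)$ are the coordinate rings of the nilpotent cone and of $\fu$, up to Frobenius twist and with degrees doubled. The restriction $\sH\to\sS$ is the restriction of functions \cite[II.12]{J}. Also $p\Lambda\cap\bbZ R=p\bbZ R$. So if all weights of $X$ and $M$ lie in one coset of $\bbZ R$, then
\[
\Ext^\bullet_{G_1}(X,M)=\bigoplus_{\xi\in\bbZ R}\Ext^\bullet(X\otimes p\xi,M).
\]
This vanishes when $X$ and $M$ lie in different blocks. Consequently the adjunctions for translation functors hold for $\Ext^\bullet_{G_1}$, and they are $\sH$-linear. Put
\[
\rE^\bullet(\nu,M)=\Ext^\bullet_{G_1}(\hD(\nu),M)\simeq\Ext^\bullet_{B_1^+}(\nu,M),
\]
on which $\sH$ acts through $\sS$.

For $p$-regular $\lambda$, call a module $M$ in the block of $\lambda$ \emph{pure of type $\lambda$} if, for every $\nu\in W_p\bullet\lambda$, the $\sS$-module $\rE^\bullet(\nu,M)$ is free and is concentrated in degrees congruent to $\rd(\nu,\lambda)$ modulo $2$. Direct summands of a pure module are pure of the same type.

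By \cite{FP}, see also \cite[\S2]{DNN}, $\rE^\bullet(w\bullet0,\Bbbk)$ is free of rank one for each $w\in W$, on a generator of degree $\ell(w)$ and weight $0$. Thus $\hL(0)$ is pure of type $0$. Moreover, for $\xi\in\bbZ R$ the dimension of $\Ext^i(\hD(w\bullet0+p\xi),\Bbbk)$ is a weight multiplicity in a symmetric power of $\fu^*$, and does not depend on $p$.

\para{3.2}
Let $\lambda$ be $p$-regular and let $s$ be the reflection in a wall of its alcove. For $\nu=g\bullet\lambda$ write $\nu s=gs\bullet\lambda$, and assume $\lambda<\lambda s$. Let $\rT$ be the translation onto this wall, $\Theta=\rT'\rT$ and $L=\hL(\lambda)$.

By adjunction, $\Theta L$ has head and socle $L$. Since $\rT\rT'$ doubles characters, $[\Theta L:L]=2$, and $\rT$ kills all other composition factors. Put
\[
K=\rad\Theta L,\qquad V=K/\soc\Theta L .
\]
Then $V^\tau\simeq V$ and $\rT V=0$. By adjunction there is a nonzero map $\hD(\lambda s)\to\Theta L$, whose image lies in $K$. As $\Theta L$ is a quotient of $\Theta\hD(\lambda)$, we get $[V:\hL(\lambda s)]=1$, and $\rd(\kappa,\lambda s)>0$ for all other factors $\hL(\kappa)$ of $V$.

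\begin{stmt}{Lemma}
(i) If $a_e(\lambda s,\lambda)=1$, then $\hL(\lambda s)$ is a direct summand of $V$.

(ii) If $L$ is pure of type $\lambda$, then $V$ is pure of type $\lambda s$. For $\nu<\nu s$ and $i\in\bbZ$ we then have $\rE^{i+1}(\nu,V)\simeq\rE^i(\nu s,V)$ and an exact sequence
\[
0\to\rE^i(\nu,L)\to\rE^i(\nu s,V)\to\rE^{i+1}(\nu s,L)\to0,
\]
both compatible with the action of $T$.
\end{stmt}

\pf (i) The image of $\hD(\lambda s)\to K$ has head $\hL(\lambda s)$, socle $L$ and Loewy length $2$. So $\hL(\lambda s)$ is a submodule of $V$. It is also a quotient by self-duality, and it has multiplicity one.

(ii) Put $X=\hD(\nu s)$. The unit gives an exact sequence $0\to X\to\Theta X\to\hD(\nu)\to0$. Since $\Ext^\bullet_{G_1}(\Theta X,V)=0$, we obtain the stated isomorphism, and it is $\sH$-linear.

Next consider the surjections
\[
X^*\otimes\Theta L\to X^*\otimes L,\qquad(\Theta X)^*\otimes L\to X^*\otimes L
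\]
given by the counit and the unit. Their kernels are $X^*\otimes K$ and $\hD(\nu)^*\otimes L$. If $E$ is the $G$-module defining $\rT$, there are inclusions of direct summands
\[
X^*\otimes\Theta L\subseteq X^*\otimes E^*\otimes\rT L\supseteq(\rT X)^*\otimes\rT L\subseteq(\rT X)^*\otimes E\otimes L\supseteq(\Theta X)^*\otimes L .
\]
They commute with the contraction maps to $X^*\otimes L$, and by (3.1) their complements have no $G_1$-cohomology. Hence the two kernels have the same cohomology:
\[
\rE^\bullet(\nu s,K)\simeq\rE^\bullet(\nu,L)
\]
as $\sH$-modules and as $T$-modules. By purity this module and $\rE^\bullet(\nu s,L)$ live in degrees of opposite parity. So the long exact sequence of $0\to L\to K\to V\to0$ breaks up into the stated short ones. They are $\sS$-linear, and both freeness and parity for $V$ follow.

\para{3.3}
\begin{stmt}{Lemma}
Assume that $\hL(\nu)$ is pure of type $\nu$ for every $p$-regular $\nu$, and let $Y$ be pure of type $\lambda$. Then
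\[
\Ext^n(\hL(\nu),Y)\to\Ext^n(\hD(\nu),Y)
\]
is surjective for all $n$ and all $\nu\in W_p\bullet\lambda$. If $Y^\tau\simeq Y$, then $Y$ is semisimple.
\end{stmt}

\pf Refine the order on weights to a total order. For $F$ projective and $J$ injective, the $\hD$-filtration of $F$ gives a finite functorial filtration of $\Hom(F,J)$ with factors $\Hom(F,\hN(\kappa))\otimes\Hom(\hD(\kappa),J)$. Apply this to a projective resolution of a module $X$ and an injective resolution of $Y$. It shows that $\Ext^n(X,Y)=0$ as soon as
\[
\Ext^i(X,\hN(\kappa))\otimes\Ext^{n-i}(\hD(\kappa),Y)=0\quad\text{for all $i$ and $\kappa$}.
\]
For $X=\rad\hD(\nu)$ and $i\ge0$ the first factor is $\Ext^{i+1}(\hD(\kappa),\hL(\nu))$. Thus $\Ext^n(X,Y)=0$ when $n\equiv\rd(\nu,\lambda)$ modulo $2$, which gives the surjectivity for these $n$. For the other $n$ the target is zero.

Now let $Y$ be self-dual and let $\nu$ be a maximal weight of $Y$. By the case $n=0$, the weight space $Y_\nu$ generates a direct sum of copies of $\hL(\nu)$. By self-duality this submodule splits off. Its complement is again pure and self-dual, and we conclude by induction.

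\para{3.4}
\begin{stmt}{Proposition}
(A) and (L) are equivalent. They imply that $\hL(\lambda)$ is pure of type $\lambda$ for every $p$-regular $\lambda$.
\end{stmt}

\pf If (L) holds, then $\delta_\nu(e,w_0)=N$ for all $p$-regular $\nu$ by \cite{AK} or \cite[4.6]{AbK15}. Now (2.3) with $(x,y)=(e,w_0)$ gives (A).

Assume (A). Fix a $p$-regular orbit and label its weights by their alcoves. The hyperplanes belonging to the simple roots divide the alcoves into boxes. The lowest alcove of a box is $A^++p\xi$, where $A^+$ contains $0$ and $\xi\in\Lambda$. Let $\hgt C$ be the distance to an alcove $C$ from the lowest alcove of its box. If $\hgt C=0$, then $\hL(C)$ is pure of type $C$ by (3.1), a translation equivalence and tensoring with $p\xi$. Otherwise $C=As>A$ with $\hgt A=\hgt C-1$. So (3.2) gives the purity of all $\hL(C)$ by induction.

Put $e^i(D,M)=\dim\Ext^i(\hD(D),M)$ and $e^i(D,C)=e^i(D,\hL(C))$. We claim that the numbers $e^i(D,C)$ are the same for all primes $p>h$ satisfying (A). They vanish if $\rd(D,C)<0$. Otherwise we use induction on the pair $(\rd(D,C),\hgt C)$, ordered lexicographically. The case $\hgt C=0$ is (3.1). Let $C=As$ as above, and let $V$ be the module of (3.2). It is semisimple by (3.3), so
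\[
e^i(D,C)=e^i(D,V)-\sum_{C'}e^0(C',V)\,e^i(D,C'),
\]
where $C'$ runs over the alcoves with $0\le\rd(D,C')<\rd(D,C)$. The induction hypothesis applies to $e^i(D,C')$. Let $D'$ be $D$ or one of the $C'$. By (3.2.ii), $e^\bullet(D',V)$ is determined by $e^\bullet(D',A)$ and $e^\bullet(D's,A)$. The hypothesis applies to these too, because $\rd(D',A)$ and $\rd(D's,A)$ are at most $\rd(D,C)$, while $\hgt A<\hgt C$. This proves the claim.

Finally,
\[
\ch\hL(C)=\sum_{D}\sum_i(-1)^ie^i(D,C)\ch\hN(D)
\]
by \cite[II.9.9]{J}. All sufficiently large primes satisfy (L) \cite{AJS}, \cite{F}, and hence (A). By the claim the coefficients at $p$ agree with those at a large prime, so (L) holds at $p$.

\sect{4}{The Loewy length}

\setcounter{equation}{0}\noindent(4.1)
We first show that a single Verma module detects every failure of (A).

\begin{stmt}{Theorem}
If (L) fails, then $\ell\ell(\hN(\lambda))\ge N+2$ for every $p$-regular $\lambda$.
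\end{stmt}

\pf By (3.4) there are adjacent weights $\nu>\nu'$ with $a_e(\nu,\nu')\ge2$, and we may take them in $W_p\bullet\lambda$. Choose $g\in W_p$ with $g\bullet\nu=\lambda$. Let $x$ be its linear part and put $\lambda'=g\bullet\nu'$. The root $\gamma$ attached to $(\lambda,\lambda')$ lies in $xR^+$, and $a_x(\lambda,\lambda')\ge2$.

Let $y$ be the element of $\{e,w_0\}$ for which $\gamma\notin yR^+$. Then $\gamma\in R(x,y)$, and $x$ is between $yw_0$ and $y$. By (1.3) and (2.3),
\[
\delta_\lambda(e,w_0)=\delta_\lambda(yw_0,y)\ge\delta_\lambda(yw_0,x)+\delta_\lambda(x,y)\ge|R(yw_0,x)|+|R(x,y)|+1=N+1 .
\]
Now apply (1.4.2) with $P=B$.

\para{4.2}
For a general parabolic subgroup we let the weight vary.

\begin{stmt}{Theorem}
If (L) fails and $P\ne G$, there is a $p$-regular $\lambda$ with
\[
\ell\ell(\hN_P(\hL^P(\lambda)))\ge\dim G/P+2 .
\]
\end{stmt}

\pf Take adjacent weights $\nu>\nu'$ with $a_e(\nu,\nu')\ge2$, say $\nu-\nu'\in\bbN\beta$ with $\beta\in R^+$. Since $R$ is irreducible, $W\beta$ spans the same space as $R$. So $x\beta\in R^+\setminus R_I$ for some $x\in W$. This set is stable under $W_I$, so we may take $x$ of minimal length in $W_Ix$. Then $R(e,x)\subseteq R^+\setminus R_I$, which says that $x$ is between $e$ and $y=w_Iw_0$.

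Put $\lambda=x\bullet\nu$, $\lambda'=x\bullet\nu'$ and $\gamma=x\beta$. Then $\gamma\in xR^+$ and $\gamma\in R(e,y)$, so $\gamma\in R(x,y)$. Also $a_x(\lambda,\lambda')\ge2$. By (1.3) and (2.3),
\[
\delta_\lambda(e,y)\ge|R(e,x)|+|R(x,y)|+1=\dim G/P+1 ,
\]
and (1.4.2) finishes the proof.

\para{4.3}
Because (4.1) applies to every $p$-regular weight, the defects coming from different Levi subgroups add up.

\begin{stmt}{Proposition}
Let $m\le n<p$, and suppose that (L) fails for $SL_m$ in characteristic $p$. Then for $G=SL_n$ and every $p$-regular $\lambda$,
\[
\ell\ell(\hN(\lambda))\ge N+1+\frac{\lfloor n/m\rfloor^2}{2m}.
\]
\end{stmt}

\pf Let $J$ be a set of $m-1$ consecutive simple roots. On modules whose weights are all $\le\lambda$, take the sum of the weight spaces with weights in $\lambda+\bbZ J$. This is an exact functor to modules for the Levi subgroup of $J$, and it takes simple modules to simple modules or to $0$. It takes $\hD(\lambda)$, $\hL(\lambda)$ and $\hL_{w_J}(\lambda)$ to the Verma module of the Levi subgroup, its head and its socle. By (1.1.iii), (4.1) and twisting,
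\begin{equation}
\delta_\lambda(x,xw_J)\ge|R(x,xw_J)|+1\quad\text{for all $x\in W$ and all $p$-regular $\lambda$}.
\end{equation}

View the elements of $W$ as orderings of $n$ objects. The step from $x$ to $xw_J$ then reverses $m$ consecutive entries. Put $r=\lfloor n/m\rfloor$. As objects take the $mr$ functions $t\mapsto at+b$, with integers $0\le a<m$ and $0\le b<r$, together with $n-mr$ distinct very large constants. Order them by their values at $t$, and let $t$ increase across an interval containing $[0,r]$ in its interior.

Each crossing point of the graphs reverses a block of consecutive entries, and no pair is reversed twice. Treating the crossing points one at a time, we get $x_0,\dots,x_k\in W$ with each $x_i$ between $x_0$ and $x_{i+1}$. Exactly $m$ graphs pass through each integer point $(t,u)$ with $t\ge0$ and $(m-1)t\le u<r$. The number of these points is
\[
\sum_{t\ge0}\max(r-(m-1)t,\,0)\ge\frac{r^2}{2m}.
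\]
So (1) and (1.3) give $\delta_\lambda(x_0,x_0w_0)\ge N+r^2/2m$ for all $p$-regular $\lambda$. Twisting by $x_0^{-1}$ gives the assertion.

\para{4.4}
By \cite{W} and its appendix there are a constant $c>1$ and infinitely many pairs $(m,p)$ with $p>c^m$ such that (L) fails for $SL_m$ in characteristic $p$. Taking $n=p-1$ in (4.3), we obtain

\begin{stmt}{Corollary}
There is a constant $c'>0$ such that, for infinitely many primes $p$, every $p$-regular Verma module $\hN(\lambda)$ for $G=SL_{p-1}$ has Loewy length at least $N+1+c'N/(\log N)^3$.
\end{stmt}

\noindent(4.5) {\bf Remark:}
In the category $\mathcal O$ in characteristic $0$, Irving \cite{I} related statements on Loewy lengths to Vogan's form of the Kazhdan--Lusztig conjecture, in both directions. For $G_1T$, the case $(x,y)=(e,w_0)$ of (2.3) already gives (L) when \emph{all} $p$-regular Verma modules have Loewy length $N+1$, and that consequence may be familiar to experts. The freedom in the choice of $x$ is what allows one module in (4.1) and any $P$ in (4.2). The weight has to vary in (4.2), since for $G/P\simeq\mathbb P^n$ and $\lambda$ a character of $P$ the length formula holds without (L); see \cite[4.7]{AbK15}.

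\sect{5}{Rigidity}

Throughout this section assume that $\hN_P(\hL^P(\lambda))$ is rigid whenever $\lambda$ is $p$-regular and $|I|\le1$. Nothing is assumed about Loewy lengths. By (1.4.1) and twisting, all $\hD_x(\lambda)$ with $\lambda$ $p$-regular are rigid. So are their submodules $\im\phi_{xy}$ for $y=xs_\alpha$ with $\alpha$ simple.

\para{5.1}
For $L$ of multiplicity one in $\hD(\lambda)$ put $r_x(L)=\delta_{\hD_x(\lambda)}(\hL_x(\lambda),L)$.

\begin{stmt}{Lemma}
If $y=xs_\alpha$ with $\alpha$ simple and $L$ occurs in $\im\phi_{xy}$, then
\[
r_x(L)=\delta_\lambda(x,y)+r_y(L).
\]
\end{stmt}

\pf Write $\delta=\delta_{\hD_x(\lambda)}$, $L_x=\hL_x(\lambda)$, $L_y=\hL_y(\lambda)$ and $S=\soc\hD_x(\lambda)$. Apply the equality in (1.1.ii) twice to $\hD_x(\lambda)$ and once to $\im\phi_{xy}$:
\begin{align*}
\delta(L_x,L)+\delta(L,S)&=\delta(L_x,S)=\delta(L_x,L_y)+\delta(L_y,S)\\
&=\delta(L_x,L_y)+\delta(L_y,L)+\delta(L,S).
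\end{align*}
By (1.1.i), $\delta(L_y,L)=r_y(L)$.

\para{5.2}
\begin{stmt}{Lemma}
$\delta_\lambda(x,xs_\alpha)=1$ for all $p$-regular $\lambda$, all $x\in W$ and all simple roots $\alpha$.
\end{stmt}

\pf By twisting it is enough to consider $c(\lambda)=\delta_\lambda(e,s_\alpha)\ge1$. This number depends only on the alcove of $\lambda$, and is unchanged under translation by $p\Lambda$.

We first show that
\begin{equation}
c(\lambda)\ge c(\lambda')\quad\text{if $\lambda,\lambda'$ are adjacent and }\gamma\in R^+\setminus\{\alpha\},
\end{equation}
in the notation of (2.2). Let $\{x,y\}=\{e,s_\alpha\}$, so that $\gamma\in xR^+\cap yR^+$. Put $L=\hL_y(\lambda')$ and abbreviate $a_x=a_x(\lambda,\lambda')$, $a_y=a_y(\lambda,\lambda')$.

The image of $\phi_{xy}:\hD_y(\lambda)\to\hD_x(\lambda)$ contains $\hL_{xw_0}(\lambda)$, which $\rT$ does not kill by (2.2.1). So $\rT(\im\phi_{xy})$ is a nonzero quotient of $\hD_y(\mu)$. It has $\hL_y(\mu)=\rT L$ as a factor, and hence $L$ occurs in $\im\phi_{xy}$. By (5.1) and (1.3.ii),
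\[
r_x(L)=c(\lambda)+a_y .
\]
On the other hand, $\rT$ kills neither $\hL_x(\lambda')$ nor $L$. So both occur in the image of the map $\psi:\hD_x(\lambda')\to\hD_x(\lambda)$ of (2.2). By (1.1),
\[
r_x(L)\ge a_x+\delta_{\hD_x(\lambda)}(\hL_x(\lambda'),L)=a_x+c(\lambda').
\]
Thus $c(\lambda)+a_y\ge a_x+c(\lambda')$. Adding the same inequality with $x$ and $y$ interchanged proves (1).

Given $\lambda$, choose $\xi\in\Lambda$ such that no hyperplane belonging to $\alpha$ separates $p\xi$ from $\lambda$, and such that $\langle\xi,\beta^\vee\rangle$ is very large for all simple $\beta\ne\alpha$. A minimal gallery from the alcove of $\lambda$ to that of $p\xi$ goes upwards at each step, and crosses only hyperplanes belonging to $R^+\setminus\{\alpha\}$. Hence $c(\lambda)\le c(p\xi)=c(0)$ by (1).

It remains to see that $c(0)=1$. As $p>h$, the negative simple root vectors generate the Lie algebra of the unipotent radical of $B$. So $\rad\hD(0)$ is the sum of the submodules generated by the $E_{-\beta}v_e$ with $\beta$ simple. These are highest weight vectors, so $-\alpha$ is not a weight of $\rad^2\hD(0)$. Thus $\hL(-\alpha)$ occurs in $\rad_1\hD(0)$. It has the weight $-(p-1)\alpha=0\langle s_\alpha\rangle$, and is therefore $\hL_{s_\alpha}(0)$.

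\para{5.3}
\begin{stmt}{Theorem}
If $\hN_P(\hL^P(\lambda))$ is rigid whenever $\lambda$ is $p$-regular and $|I|\le1$, then (L) holds.
\end{stmt}

\pf Let $y=xs_\alpha$ with $\ell(y)=\ell(x)+1$. Then $y$ is between $x$ and $w_0$, so (5.1) applies to $L=\hL_{w_0}(\lambda)$ by (1.2.2). With (5.2) it gives
\[
\delta_\lambda(x,w_0)=1+\delta_\lambda(y,w_0).
\]
Hence $\delta_\lambda(e,w_0)=N$, that is, $\ell\ell(\hN(\lambda))=N+1$. By (4.1), (L) holds.

\para{5.4} {\bf Remark:}
The proof uses the minimal parabolic subgroups as well as $B$. We do not know whether the rigidity of the modules $\hN(\lambda)$ alone implies (L).

\sect{6}{The Loewy series for singular weights}

Assume (L) from now on. Let $\mu\in\Lambda$, and choose a $p$-regular $\lambda$ such that $\mu$ lies in the upper closure of its alcove. Put $\rT=\rT_\lambda^\mu$, $\rT'=\rT_\mu^\lambda$ and $m=|R^+\cap R_\mu|$. We replace the appeal to \cite{R} in \cite{AbK17} by an argument with support varieties.

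\para{6.1}
\begin{stmt}{Proposition}
For every simple module $L$ in the block of $\lambda$ and every $n$, the map
\[
\rT:\Ext^n(\hD(\lambda),L)\to\Ext^n(\hD(\mu),\rT L)
\]
is surjective.
\end{stmt}

\pf We may assume $m>0$. Put $X=\rT'\hD(\mu)$. The weights $\nu=g\bullet\lambda$ with $g$ fixing $\mu$ satisfy $0\le\rd(\lambda,\nu)\le m$, and $\rd(\lambda,\nu)=0$ only for $\nu=\lambda$. By (2.1) there is thus a filtration
\[
X=X_0\supset X_1\supset\dots\supset X_{m+1}=0
\]
in which $X_i/X_{i+1}$ is the direct sum of those $\hD(\nu)$ with $\rd(\lambda,\nu)=i$. The projection $X\to X_0/X_1=\hD(\lambda)$ is the counit up to a scalar, since $\Hom(X,\hD(\lambda))$ is one-dimensional. Under adjunction, the map in question is the pullback along this projection. So it suffices to show that the restriction
\begin{equation}
\Ext^\bullet_{G_1}(X,L)\to\Ext^\bullet_{G_1}(X_1,L)
\end{equation}
is zero.

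As $p>h$, the root system $R_\mu$ is conjugate to $R_J$ for a set $J$ of simple roots. Let $\fu_J$ be the nilradical of the corresponding parabolic subalgebra, of dimension $N-m$. By \cite[6.2.1]{NPV}, for every dominant $\nu$ with $R_\nu$ conjugate to $R_J$, the induced $G$-module of highest weight $\nu$ has $G_1$-support variety $G\fu_J$. By linkage and induction on $\nu$, the simple $G$-module of highest weight $\nu$ is supported in $G\fu_J$. The same then holds for all modules in the block of $\mu$, and hence for $X$.

Now $G\fu_J$ is a finite union of nilpotent orbits of dimension at most $2(N-m)$. A nilpotent orbit meets $\fu$ in half its dimension \cite[\S10]{J04}. So the support of $X$ meets $\fu$ in codimension at least $m$. In other words, the annihilator in $\sH$ of $\Ext^\bullet_{G_1}(X,X)$ has an image of height at least $m$ in the polynomial ring $\sS$. We can therefore choose homogeneous elements $z_1,\dots,z_m$ of this annihilator whose images form a regular sequence in $\sS$.

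Work in the bounded derived category of $G_1$-modules, on which $\sH$ acts centrally. Starting from $Y_0=L$, form distinguished triangles
\[
Y_j\xrightarrow{f_j}Y_{j-1}\xrightarrow{z_j}Y_{j-1}[\deg z_j]\to\qquad(1\le j\le m).
\]
Let $\nu\in W_p\bullet\lambda$. The $\sS$-module $F=\rE^\bullet(\nu,L)$ is free by (3.4). By induction on $j$, the module $\Hom^\bullet_{G_1}(\hD(\nu),Y_j)$ is a shift of $F/(z_1,\dots,z_j)F$, and $f_j$ induces zero on $\Hom^\bullet_{G_1}(\hD(\nu),?)$.

On the other hand each $z_j$ acts as zero on $\Hom^\bullet_{G_1}(X,?)$. So any morphism $u:X\to L[n]$ can be written as $f_1\cdots f_mu'$ with $u':X\to Y_m[n]$. Restrict $u'$ to $X_1$. The composite $f_mu'$ vanishes on $X_m$, so it factors through $X_1/X_m$. After composing with $f_{m-1}$ it factors through $X_1/X_{m-1}$, and so on. After $m$ steps we find that $u$ vanishes on $X_1$. Thus (1) is zero.

\para{6.2}
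\begin{stmt}{Corollary}
If $L_1,L_2$ are simple modules in the block of $\lambda$ which $\rT$ does not kill, then $\rT:\Ext^1(L_1,L_2)\to\Ext^1(\rT L_1,\rT L_2)$ is surjective.
\end{stmt}

\pf Write $L_i=\hL(\lambda_i)$ and $\rT L_i=\hL(\mu_i)$. By duality we may assume $\mu_2\not<\mu_1$. Then $\Hom(\rad\hD(\mu_1),\rT L_2)=0$, so the second arrow in
\[
\Ext^1(L_1,L_2)\to\Ext^1(\rT L_1,\rT L_2)\to\Ext^1(\hD(\mu_1),\rT L_2)
\]
is injective. The composite also factors through $\Ext^1(\hD(\lambda_1),L_2)$. It is surjective by (3.3), (3.4), and (6.1) applied to $(\lambda_1,\mu_1)$. Hence the first arrow is surjective.

\para{6.3}
We use the following results of \cite[\S18]{AJS}, which are recalled in \cite[3.1, 4.1, 4.2]{AbK15} and \cite[2.4]{AbK17}.
\begin{itemize}
\item Every block, regular or not, is the category of $p\bbZ R$-graded modules over a finite dimensional $(p\bbZ R\times\bbZ)$-graded algebra. We call the bigraded modules graded lifts, and write $\langle j\rangle$ for the shift in $\bbZ$.
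\item The simple modules and the $\hD_x(\lambda)$ have graded lifts. The functor $\rT$ lifts to an exact functor $\tilde\rT$ commuting with shifts \cite[18.13]{AJS}.
\item Under (L) the algebra of a $p$-regular block is Koszul \cite[18.17]{AJS}.
\end{itemize}
Forgetting the $\bbZ$-grading does not change radical or socle series, and it turns the direct sum of the graded $\Ext$-groups over all shifts into the ungraded one.

Let $Q^{\kappa,\nu}$ be the periodic inverse Kazhdan--Lusztig polynomials of \cite{L80}. Let $\hat P^I$ and $\rd_I$ be the analogues of $\hat P$ and $\rd$ for $W_{I,p}$.

\begin{stmt}{Theorem}
Assume (L). For every $P$ and every $\mu\in\Lambda$, the module $\hN_P(\hL^P(\mu))$ is rigid of Loewy length $1+|R^+\setminus(R_I\cup R_\mu)|$, and
\begin{equation}
\soc^j\hN_P(\hL^P(\mu))\simeq\rT\soc^j\hN_P(\hL^P(\lambda))\quad\text{for all }j .
\end{equation}
If $g\in W_p$ and $g\bullet\mu$ lies in the upper closure of the alcove of $g\bullet\lambda$, then
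\begin{multline}
\sum_{j\in\bbN}q^{\frac{\rd(g\bullet\lambda,\lambda)-j}2}\,[\soc_{j+1}\hN_P(\hL^P(\mu)):\hL(g\bullet\mu)]\\
=\sum_{\nu\in W_{I,p}\bullet\lambda}(-1)^{\rd_I(\nu,\lambda)}\,Q^{g\bullet\lambda,\nu}\,\hat P^I_{\nu,\lambda}.
\end{multline}
\end{stmt}

\pf In the block of $\lambda$ lift the simple modules to degree $0$. In the block of $\mu$ take as lifts of the simple modules their nonzero images under $\tilde\rT$. If $\tilde L$ is one of these lifts, say that $\tilde L\langle j\rangle$ has level $j$.

In both blocks, a nonsplit graded extension of two simple modules has its submodule exactly one level above its quotient. For $\lambda$ this is part of Koszulity, and for $\mu$ it then follows from (6.2). So every graded module $M$ has a unique filtration by submodules $M_{\ge j}$ with $M_{\ge j}/M_{\ge j+1}$ semisimple of level $j$. The functor $\tilde\rT$ preserves these filtrations.

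We now argue as in \cite[2.4.1]{BGS}. Suppose $M$ has a simple head of level $0$. If $M_{\ge j}$, with $j\ge1$, had a simple quotient $S$ of level greater than $j$, the resulting extension of $M/M_{\ge j}$ by $S$ would split, contrary to the hypothesis. Hence $\rad^jM=M_{\ge j}$ for all $j$. Dually, if $M$ has a simple socle, the filtration is its socle series.

Write $M_\lambda$ and $M_\mu$ for the modules (1.4.1) attached to $\lambda$ and $\mu$. The homomorphism $\phi_{w_Ie}$ spans its $\Hom$-space and is thus homogeneous. So $M_\lambda$ has a graded lift, which we normalize to have its head in level $0$. As $\rT$ does not kill this head, $\rT\phi_{w_Ie}\ne0$. Hence $\rT M_\lambda\simeq M_\mu$, and $M_\mu$ also has a lift with head in level $0$. Since $M_\mu$ has a simple head and a simple socle, it is rigid, and $\rad^jM_\mu\simeq\rT\rad^jM_\lambda$. Dualizing gives (1). Formula (2) follows from (1), (2.1) and the $p$-regular case \cite[5.2]{AbK15}.

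It remains to find the Loewy length. Choose $\lambda=\lambda_0<\lambda_1<\dots<\lambda_m$, with consecutive weights adjacent across walls through $\mu$. By (2.2) there are maps $\hD(\lambda_{i-1})\to\hD(\lambda_i)$ with image in the radical. The cokernel of each is killed by translation onto the corresponding wall, and hence by $\rT$. It follows that $\hD(\mu)\simeq\rT\rad^m\hD(\lambda_m)$. Since $\ell\ell(\hD(\lambda_m))=N+1$, we get $\delta_\mu(e,w_0)\le N-m$. With $y=w_Iw_0$, (1.3) now gives
\[
N-m\ge\delta_\mu(e,y)+\delta_\mu(y,w_0)\ge|R(e,y)\setminus R_\mu|+|R(y,w_0)\setminus R_\mu|=N-m .
\]
Therefore $\delta_\mu(e,y)=|R(e,y)\setminus R_\mu|$, and (1.4.2) completes the proof.

\para{6.4} {\bf Remark:}
The formulas in (6.3) are those of \cite{AbK17}. What is new is that the rigidity and the description of the layers need nothing beyond (L) and $p>h$. Parity statements on walls, such as the one implied by (6.1), were proved by other methods by Soergel \cite{S} for the category $\mathcal O$ and by Ko \cite{Ko} for quantum groups. The last step in the proof of (6.1) is the standard ghost lemma, used here in the role of the acyclicity lemma of commutative algebra.

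\end{document}
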